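\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Generic Beauville's Conjecture without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Larson and Vogt showed that a general cover of a curve $Y$, in any component of the Hurwitz space, pushes a general vector bundle forward to a semistable bundle if $Y$ has genus $1$, and to a stable bundle if $Y$ has larger genus. We give a short proof that works directly on the smooth cover and does not use the classification of the components. We also show that the theorem fails for special covers in genus $1$.
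\end{abstract}

\maketitle

\section{Introduction}

Pushing forward along a cover is one of the simplest ways to construct vector bundles on a curve. Beauville \cite{b00} (see also \cite[Conjecture 6.5]{b06}) predicted that it usually produces stable ones.

\begin{conj}[Beauville]\label{conj-main}
If $\alpha\colon X\to Y$ is a finite cover of curves and $V$ is a general vector bundle on $X$, then $\alpha_*V$ is semistable when $Y$ has genus $1$, and stable when $Y$ has larger genus.
\end{conj}

\noindent Coskun, Larson and Vogt \cite{clv} established this for general covers of an arbitrary curve $Y$. This note gives a more elementary proof of their theorem.

\subsection*{Statement of results}
Curves are smooth, projective and connected. Throughout, $\alpha\colon X\to Y$ has degree $r$, the genera of $X$ and $Y$ are $g$ and $h\geq 1$, and the ground field $k$ is algebraically closed of characteristic $0$ or $p>r$. We write $\sH_{r,g}(Y)$ for the Hurwitz space of such covers of $Y$, and $J_C$ for the Jacobian of a curve $C$.

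\begin{thm}[Coskun--Larson--Vogt]\label{thm:gen}
Fix any curve $Y$, any irreducible component of $\sH_{r,g}(Y)$, and any integers $s\geq 1$ and $d$. For a general cover $\alpha\colon X\to Y$ in this component and a general vector bundle $V$ of rank $s$ and degree $d$ on $X$, the bundle $\alpha_*V$ is
\begin{enumerate}
\item semistable if $h=1$;
\item stable if $h\geq 2$.
\end{enumerate}
\end{thm}

\noindent We prove this for the geometric generic cover in the component, for all $s$ and $d$ at once.

\begin{rem}
Part (1) needs $\alpha$ to be general. Remark~\ref{rem-example} gives a counterexample to the genus $1$ clause of Conjecture~\ref{conj-main}. We do not settle the conjecture for special covers when $h\geq 2$.
\end{rem}

\subsection*{History of the problem}
Beauville \cite{b00} treated \'etale covers, covers of small degree compared with $h$, and line bundles with $|\chi(V)|<h+h^2/r$ (see \cite[\S6]{b06}). The survey \cite[Remark 6.7]{clv-survey} records Theorem~\ref{thm:gen} and lists the conjecture as open.

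The only earlier proof of Theorem~\ref{thm:gen} known to us is the one in \cite{clv}. It first classifies the components of $\sH_{r,g}(Y)$, using the topological theorem of Gabai and Kazez \cite{gk} and Fulton's method \cite{fulton} of passing to characteristic $p$. It then builds a nodal cover for each component, smooths it by formal patching, and computes a limit of vector bundles by semistable reduction and the theorem on formal functions. None of these steps is needed below. We use only standard facts, chiefly those in \S\ref{sec-basic}.

\subsection*{Strategy}
After splitting off an \'etale cover, we may assume that $\alpha$ has monodromy group $\mathfrak S_r$. The idea is easiest to see for line bundles $L$. Let $n$ be the rank of the maximal destabilizing subbundle $F_L\subseteq\alpha_*L$ for general $L$. The rational map $L\mapsto\det F_L$ is a translate of a homomorphism $\phi\colon J_X\to J_Y$, and the projection formula gives $\phi\circ\alpha^*=n$. By moving one branch point, we show that every homomorphism $J_X\to J_Y$ factors through the norm (Proposition~\ref{prop-maps}). Since $\Nm\circ\,\alpha^*=r$, it follows that $r$ divides $n$, so $\alpha_*L$ is semistable. The same argument works in every rank (Proposition~\ref{prop-det}). When $h\geq2$, the residue theorem shows that $\alpha_*V$ has only scalar endomorphisms (Proposition~\ref{prop-simple}), and this yields stability.

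Several of these ideas have antecedents. Coskun, Larson and Vogt \cite[\S4]{clv-tsch} already extract a divisibility from the determinant of a maximal destabilizing subbundle, viewed as a map to an abelian variety. They vary a nodal cover of an elliptic curve and constrain a degree, whereas we vary the bundle and constrain a rank. Lemma~\ref{lem-etale} adapts Beauville's argument for \'etale covers \cite[Proposition 4.1]{b00}. Proposition~\ref{prop-maps} is an instance of the classical principle that a moving Jacobian has no unexpected fixed part, and its proof is in the style of Castelnuovo--de Franchis. The first-order method of Proposition~\ref{prop-simple} is familiar from \cite{gl} and \cite{ll}. The passage from stability over a field to stability over its algebraic closure is known \cite[\S1.5]{hl}, and we include a proof.

\section{Preliminaries}

\subsection{Basic facts}\label{sec-basic}
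We use the following.

\begin{enumerate}
\item[(a)] The stack of vector bundles of given rank and degree on a curve is smooth and irreducible. Its general member is semistable in genus $1$ and stable in larger genus. (Semi)stability is open in families. Harder--Narasimhan filtrations commute with field extension, and spread out from the generic member of a family to an open set \cite[\S\S1.3, 2.3]{hl}.
\item[(b)] A rational map from a smooth variety to an abelian variety is a morphism. It is constant if the source is an affine space, and a translate of a homomorphism if the source is an abelian variety \cite[\S\S2--3]{milne}. If two abelian varieties are defined over a field, then every geometric homomorphism between them is defined over a finite separable extension \cite[Theorem 3.19]{conrad}.
\item[(c)] Put $b=2g-2-r(2h-2)$. Covers with $b$ distinct branch points are dense in the stack $\sH_{r,g}(Y)$, and on this locus the branch map to $\Sym^bY$ is \'etale (cf.\ \cite{fulton}). This is a local statement: deforming a cover amounts to deforming each of its germs $z\mapsto z^e$, independently, to $z\mapsto z^e+c_{e-2}z^{e-2}+\dots+c_0$.
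\end{enumerate}

Let $\Omega\supseteq k$ be algebraically closed. Call a cover of $Y_\Omega$ \defi{generic} if it has $b$ distinct branch points $y_1,\dots,y_b$ and these are algebraically independent over $k$. By (c), such a cover is defined over a finite separable extension of $k(y_1,\dots,y_b)$, and the geometric generic point of every component of $\sH_{r,g}(Y)$ is a generic cover. By (a) and spreading out, it therefore suffices to find, for every generic cover and all $s$ and $d$, \emph{one} bundle $V$ that satisfies the conclusion of Theorem~\ref{thm:gen}. From now on we work over $\Omega$ unless stated otherwise.

\subsection{The primitive-\'etale factorization}\label{sec-factor}
The inertia groups of a generic cover $\alpha$ are generated by transpositions. Together they generate a normal subgroup $N$ of the monodromy group. The orbits of $N$ on a fiber define a factorization
\[X\xrightarrow{\ \beta\ }Y'\xrightarrow{\ \pi\ }Y\]
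with $\pi$ \'etale. In particular $\pi$ is defined over $k$, and $\beta$ is a generic cover of $Y'$. A group generated by transpositions acts on each of its orbits as the full symmetric group. Hence either $\beta$ is an isomorphism, or $\beta$ is ramified with full symmetric monodromy.

\subsection{The \'etale case}
The next lemma disposes of $\pi$.

\begin{lem}\label{lem-etale}
Let $\pi\colon Y'\to Y$ be \'etale and let $W$ be a semistable bundle on $Y'$. Then $\pi_*W$ is semistable. If $h\geq2$ and $W$ is stable, then $\pi_*(W\otimes M)$ is stable for general $M\in J_{Y'}$.
\end{lem}

\begin{proof}
Let $\rho\colon Z\to Y$ be the Galois closure and $\sigma_1,\dots,\sigma_m\colon Z\to Y'$ the maps over $Y$. Each $\sigma_i$ is Galois and \'etale, so pulling back by it preserves semistability. Thus $\rho^*\pi_*W=\bigoplus\sigma_i^*W$ is semistable, and so is $\pi_*W$.

Let $h\geq 2$. The maps $\sigma_i^*\colon J_{Y'}\to J_Z$ are distinct. Indeed, if $\sigma_i^*=\sigma_j^*$, then dually the class of $\sigma_i(z)-\sigma_j(z)$ is independent of $z$. Translation by this class preserves $Y'\subset\Pic^1Y'$, hence the theta divisor, so the class is zero and $i=j$. Comparing determinants, we see that after twisting $W$ by a general $M$, no two of the $\sigma_i^*W$ share a Jordan--H\"older factor.

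Now let $0\neq F\subseteq\pi_*W$ have the same slope as $\pi_*W$. The adjoint map $\pi^*F\to W$ is a nonzero map from a semistable bundle to a stable bundle of the same slope, so it is surjective. Hence $\rho^*F$ surjects onto every $\sigma_i^*W$. Counting Jordan--H\"older factors gives $\rk F\geq m\rk W$, so $F=\pi_*W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}

In the three propositions below, $\alpha\colon X\to Y$ is a ramified generic cover with monodromy group $\mathfrak S_r$. Thus $r,g\geq2$, the characteristic is not $2$, and $\alpha$ has no proper intermediate cover. Moreover, the curve
\[\Gamma=\{(x,x')\in X\times_YX : x\neq x'\}\]
is irreducible, and its closure meets the diagonal at the ramification points.

\begin{prop}\label{prop-maps}
Every homomorphism $\phi\colon J_X\to J_Y$ has the form $\psi\circ\Nm$ with $\psi\in\End(J_Y)$.
\end{prop}

\begin{proof}
Define $f\colon X\to J_Y$ by $f(x)=\phi\bigl(rx-\alpha^*\alpha(x)\bigr)$. Its values on each fiber of $\alpha$ sum to zero. It suffices to show that $f$ is constant. For then $\phi(x-x')$ is $r$-torsion on $\Gamma$, hence constant on its closure, hence zero. So the map $X\to J_Y$ corresponding to $\phi$ factors through $\alpha$, as required.

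We let $y_1$ move. Enlarge $k$ to the algebraic closure of $k(y_2,\dots,y_b)$. By (b) and (c), $\alpha$ and $f$ are defined over a finite separable extension of $k(y_1)$, that is, over the function field of a separable cover $\gamma\colon B\to Y$ of curves over $k$. Normalizing $Y\times B$ in the function field of this model of $X$ gives a projective surface $S$ over $k$ and a rational map $f\colon S\dashrightarrow J_Y$, defined in codimension one. The degree $r$ cover $S\to Y\times B$ is branched only along the graph of $\gamma$ and fibers of the two projections.

Suppose that $f$ is not constant. We may assume that $\omega=f^*\eta\neq0$ for some invariant $1$-form $\eta$. Otherwise the characteristic is $p$ and $f$ factors through the Frobenius isogeny. We then divide $f$ by Frobenius as often as possible, which replaces $J_Y$ by a Frobenius twist and keeps the fiber sums zero. Choose $w\in k(Y)$ with $dw\neq0$, put $t=\gamma^*w\in k(B)$, and write
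\[\omega=u\,dw+v\,dt,\qquad u,v\in k(S).\]
The fiber sums of $f$ vanish, so $u$ and $v$ have trace zero in $k(Y\times B)$.

Since the characteristic is $0$ or exceeds $r$, at the generic point of a branch curve $\{\tau=0\}$ the cover is \'etale locally $z^e=\tau$. A vector field $\partial$ that is regular there satisfies $\partial z=\partial\tau/(ez^{e-1})$. So its lift to $S$ has a pole of order at most $e-1$, and has no pole if $\partial$ is tangent to the branch curve. We apply this on the generic fibers of the two projections of $S$.

First, $\partial_t$ is tangent to the curves $\{y\}\times B$. So on the generic fiber $X$ of $S\to B$, the function $v=\omega(\partial_t)$ has at most one simple pole, at the ramification point over $y_1$. As $g>0$, it is constant on $X$. Its trace is zero, so $v=0$.

It follows that $u=\omega(\partial_w)=\omega(\partial_w+\partial_t)$. Now $\partial_w$ is tangent to the fibers of $Y\times B\to B$, and $\partial_w+\partial_t$ is tangent to the graph of $\gamma$, which has local equation $w=t$. So $u$ has no pole on the generic fiber of $S\to Y$. That fiber is proper, so $u$ is algebraic over $k(Y)$. Thus $u$ generates an intermediate cover of $\alpha$ that is defined over $k$. This cover is not $X$, because $y_1\notin Y(k)$, so it is $Y$. Therefore $u\in k(Y)$, and taking the trace gives $u=0$. This contradicts $\omega\neq0$.
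\end{proof}

Twisting by a line bundle from $Y$, we may take $d$ so large that all stable bundles of rank $s$ and degree $d$ on $X$ are globally generated. By \cite[Theorem 2]{atiyah}, each of them is then an extension
\[0\to\O_X^{\oplus(s-1)}\to V\to L\to0,\qquad L\in\Pic^dX.\]
All such extensions form a family $\{V_t\}_{t\in T}$, where $T\to\Pic^dX$ is the vector bundle with fibers $H^1(L^{-1})^{\oplus(s-1)}$. Let $K=\Omega(T)$, and let $E$ be the generic member of the family $\{\alpha_*V_t\}$. It is a bundle of rank $rs$ on $Y_K$.

\begin{prop}\label{prop-det}
The bundle $E$ is stable over $K$: every nonzero proper subbundle defined over $K$ has smaller slope.
\end{prop}

\begin{proof}
Let $F\subseteq E$ be a nonzero subbundle of maximal slope, defined over $K$, and let $n$ be its rank. We must show that $n=rs$. By (a), $F$ spreads out to subbundles $F_t\subseteq\alpha_*V_t$ of maximal slope, for $t$ in a dense open set $U\subseteq T$. By (b), we have $\det F_t=\delta(\det V_t)$, where $\delta\colon\Pic^dX\to\Pic Y$ is a translate of a homomorphism $\phi\colon J_X\to J_Y$.

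The bundles $V_t$ with $t\in U$ include a dense open subset of the moduli space of stable bundles. Fix $V$ in this subset. For general $M\in J_Y$, we have $V\otimes\alpha^*M\cong V_t$ for some $t\in U$. Then $F_t\otimes M^{-1}$ is a subbundle of maximal slope in the fixed bundle $\alpha_*V$, with determinant
\[\delta(\det V)\otimes\phi(\alpha^*M)^{s}\otimes M^{-n}.\]
Only finitely many determinants can occur, because the Jordan--H\"older factors of such a subbundle are among those of the maximal destabilizing subbundle of $\alpha_*V$. Hence $s\,\phi\circ\alpha^*=n$ in $\End(J_Y)$. By Proposition~\ref{prop-maps}, $\phi\circ\alpha^*=\psi\circ\Nm\circ\,\alpha^*=r\psi$, so $rs\,\psi=n$. Taking degrees gives $(rs)^{2h}\deg\psi=n^{2h}$, and so $n=rs$.
\end{proof}

\begin{prop}\label{prop-simple}
If $h\geq2$ and $V$ is a general stable bundle, then every endomorphism $A$ of $\alpha_*V$ is a scalar.
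\end{prop}

\begin{proof}
Since $V$ is general, $\dim\End(\alpha_*V)$ is constant near $V$ on the smooth base of a versal deformation. By Grauert's theorem, $A$ extends along every first-order deformation of $V$. In other words,
\[[\xi,A]=0\ \text{ in } H^1(\sEnd\alpha_*V)\qquad\text{for all }\xi\in H^1(\alpha_*\sEnd V).\]
Let $y\in Y$ be a point outside the branch locus, with local coordinate $w$. The fiber of $\alpha_*V$ at $y$ is $\bigoplus_{\alpha(x)=y}V|_x$, and that of $\alpha_*\sEnd V$ consists of the block diagonal matrices $a$. Take for $\xi$ the class of the principal part $a/w$. The vanishing above says that there is a section
\[A_a\in H^0\bigl((\sEnd\alpha_*V)(y)\bigr)\quad\text{with principal part}\quad[a,A]/w.\]

As $h\geq2$, some regular $1$-form $\eta\neq0$ vanishes at $y$. Let $a'$ be a block diagonal matrix at a general point $y'$. The only possible pole of $\tr(A_aA_{a'})\,\eta$ is a simple one at $y'$, so the residue theorem gives
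\[0=\tr\bigl(A_a[a',A]\bigr)=\tr\bigl(a'[A,A_a]\bigr)\quad\text{at }y'.\]
Thus the diagonal blocks of $[A,A_a]$ vanish identically. So do those of its polar coefficient at $y$, which is
\[[A,[a,A]]=2AaA-A^2a-aA^2.\]
For distinct points $x,x'$ over $y$ and $a\in\End(V|_x)$, the $(x',x')$ block of this matrix is $2A_{x'x}\,a\,A_{xx'}$. Since $a$ is arbitrary, $A_{x'x}=0$ or $A_{xx'}=0$. Since $\Gamma$ is irreducible, one of these alternatives holds identically, and either way all off-diagonal blocks vanish. Therefore $A$ commutes with $\alpha_*\O_X$. It is then an endomorphism of the stable bundle $V$, hence a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
First let $\alpha$ be a ramified generic cover with monodromy group $\mathfrak S_r$. By Proposition~\ref{prop-det} and (a), $E$ is semistable over $\overline K$.

If $h\geq2$, it is also stable over $\overline K$. To see this, let $K'/K$ be a finite extension, $q\colon Y_{K'}\to Y_K$ the projection, and $F\subseteq q^*E$ a nonzero subbundle of the same slope. Then $q_*F$ is a subbundle of $q_*q^*E=E^{\oplus[K':K]}$ of the same slope. As $E$ is stable over $K$, it is a sum of copies of $E$. Hence $\Hom(q^*E,F)=\Hom(E,q_*F)\neq0$. A nonzero composite $q^*E\to F\subseteq q^*E$ is a scalar, by Proposition~\ref{prop-simple} and semicontinuity, so $F=q^*E$. By openness, $\alpha_*V_t$ is semistable for general $t$, and stable if $h\geq2$.

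Now let $\alpha$ be any generic cover, and write $\alpha=\pi\circ\beta$ as in \S\ref{sec-factor}. There is a bundle $V$ of rank $s$ and degree $d$ such that $\beta_*V$ is semistable, and stable if $h\geq2$. This was just shown if $\beta$ is ramified, and it follows from (a) if $\beta$ is an isomorphism. By Lemma~\ref{lem-etale},
\[\alpha_*(V\otimes\beta^*M)=\pi_*(\beta_*V\otimes M)\]
has the same property for general $M\in J_{Y'}$. By \S\ref{sec-basic}, this proves the theorem.
\end{proof}

\begin{rem}\label{rem-example}
Extra homomorphisms $J_X\to J_Y$ can destroy semistability. Let $Y$ be a complex elliptic curve without complex multiplication, let $Y\to Y_2$ be an isogeny of degree $5$, and let $q\colon P=Y\times Y_2\to Y$ be the projection. The N\'eron--Severi lattice of $P$ is $\mathbb Z^3$ with $(a,b,c)^2=2ab-10c^2$, where $a$ is the degree on the fibers of $q$. The classes $\Theta=(7,3,2)$ and $D=(3,2,1)$ satisfy
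\[\Theta^2=D^2=2,\qquad\Theta\cdot D=3.\]

If the principal polarization $\Theta$ were reducible, a component would have a class $(a,b,c)$ with $ab=5c^2$ and $3a+7b-20c=1$. Then $a$ and $b$ would be coprime, with one divisible by $5$ and the other a square up to sign. This gives $3a+7b\not\equiv1\pmod5$, a contradiction. So $\Theta$ is the class of a smooth genus $2$ curve $X$ with Jacobian $P$, and $\alpha=q|_X$ has degree $7$.

Since $\Pic^0P\cong J_X$, every $L\in\Pic^3X$ is the restriction of a line bundle $N$ of class $D$. The bundle $N(-X)$ has degree $-4$ on the fibers of $q$, so $q_*N$ injects into $\alpha_*L$. Now $q_*N$ has rank $3$ and degree $\chi(N)=1$, while $\alpha_*L$ has rank $7$ and degree $\chi(L)=2$. As $\frac13>\frac27$, no line bundle of degree $3$ on $X$ has semistable pushforward.
\end{rem}

\end{document}
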